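\documentclass[12pt,reqno,fleqn]{amsart}
\usepackage{amssymb,amsmath}
\begin{document}

\title{Darboux transformation, soliton resolution and positon fission of the multi-component Hirota-Maxwell-Bloch system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the long-distance behaviour of the $m$-component Hirota-Maxwell-Bloch equations when the ground levels have arbitrary populations. Using a Darboux transformation with poles of any order, we construct a solution in an absorbing medium for every Schwartz input pulse without spectral singularities. We prove that it converges uniformly to an explicit sum of solitons and positons. A positon can break into positons of lower orders with different velocities and polarizations, and we classify all such processes.
\end{abstract}

\maketitle
\allowdisplaybreaks

Which solitons emerge from a given pulse is one of the basic questions about a nonlinear wave equation. It is especially natural in optics, where solitons and their degenerate relatives, the positons, are the part of a signal that survives in a long fibre.

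Femtosecond pulses in a doped fibre are described by the Hirota and Maxwell-Bloch (H-MB) equations \cite{PN}. Their two-component version (TH-MB) \cite{PMS} has a medium with two ground levels. Byrne, Gabitov and Kova\v{c}i\v{c} \cite{BGK} described how a soliton switches its polarization in such a medium, and the inverse scattering theory of the three-level MB equations was developed further in \cite{CPA,LBK}. For one ground level and a sharp line, soliton-free solutions were analysed in \cite{LM} and pure multi-solitons in \cite{Li}.

The Darboux transformation of the H-MB equations was given in \cite{LHP}. Yang, Li, Li and Cheng \cite{YLLC} obtained the $n$-fold transformation of the TH-MB equations and displayed solitons and second order positons. Their seed has equal populations, so the medium is never excited. Further degenerate solutions of a coupled H-MB system appear in \cite{EPJP}. For the scalar nonlinear Schr\"odinger equation, a multiple pole is known to give solitons which separate logarithmically \cite{ZS,Ol,Sch}. Shchesnovich and Yang \cite{SY} found that a non-generic double pole of the three-wave system can be shared among different waves. Recently, Huang, Ling and Su \cite{HLS} proved soliton resolution, with a rate, for the Manakov system with simple eigenvalues. There all polarizations have the same dispersion relation. With unequal populations each level has its own, and we know of no resolution theorem in that case.

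Our main result, Theorem 3, is such a theorem. It allows radiation, any number of components, any populations, eigenvalues of any multiplicity and coinciding velocities, and it shows how a multiple eigenvalue is divided among the levels. Theorem 4 then resolves the fragments into solitons. Several tools are borrowed. The Darboux matrix below is in essence that of \cite{Sa,SY}, and regarding solutions as subspaces follows \cite{SW}. Adding solitons to radiation by a Darboux transformation follows \cite{DP,HLS}. Triangular factorization according to the phases is the idea of Deift and Zhou \cite{DZ}, used without analytic continuation as in \cite{Va}.

The $m$-component H-MB system reads
\begin{eqnarray*}
E_z&=&\tfrac{i}{2}\beta E_{tt}+i\beta|E|^2E+\epsilon\big(E_{ttt}+3|E|^2E_t+3(E_tE^\dagger)E\big)-p,\\
p_t&=&E(M-N)+i\omega p,\qquad M_t=-E^\dagger p-p^\dagger E,\qquad N_t=Ep^\dagger+pE^\dagger .
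\end{eqnarray*}
Here $E,p$ are rows of length $m$, $M$ is a Hermitian matrix and $N$ is real. The constants $\beta,\epsilon,\omega$ are real and $(\beta,\epsilon)\neq(0,0)$. For $m=2$ this is the system of \cite{YLLC}. Solutions are understood to be continuous together with all their $t$-derivatives.

We write the linear problem so that its eigenfunctions are rows,
\begin{equation}\label{lax}
\Psi_t=-\Psi U,\qquad \Psi_z=-\Psi V,
\end{equation}
where
\begin{eqnarray*}
U&=&-i\lambda\sigma+Q,\qquad V=\beta(\lambda U+V_2)-4\epsilon(\lambda^2U+\lambda V_2+V_3)+\frac{i\rho}{2\lambda+\omega},\\
V_2&=&\tfrac i2\sigma(Q_t-Q^2),\qquad V_3=\tfrac14\big([Q_t,Q]-Q_{tt}+2Q^3\big),\\
\sigma&=&\begin{pmatrix}1&0\\0&-I\end{pmatrix},\qquad Q=\begin{pmatrix}0&E\\-E^\dagger&0\end{pmatrix},\qquad \rho=\begin{pmatrix}N&p\\p^\dagger&M\end{pmatrix}.
\end{eqnarray*}
Rows and columns are numbered $0,\dots,m$, and $\bullet$ stands for the indices $1,\dots,m$. Put $\lambda_\circ=-\omega/2$ and $\Omega=\beta\lambda^2-4\epsilon\lambda^3$. The condition $U_z-V_t+[U,V]=0$ amounts to $\rho_t=[U(\lambda_\circ),\rho]$ and
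\[
Q_z=\tfrac i2\beta\sigma(Q_{tt}-2Q^3)+\epsilon(Q_{ttt}-3Q_tQ^2-3Q^2Q_t)-\tfrac12[\sigma,\rho],
\]
which is the system above.

By the usual AKNS recursion, $V=\Omega\mathcal S+O(\lambda^{-1})$. Here $\mathcal S=-i\sigma+Q\lambda^{-1}+V_2\lambda^{-2}+V_3\lambda^{-3}+\cdots$ is the unique formal series with this leading term such that $\mathcal S_t=[U,\mathcal S]$ and $\mathcal S^2=-I$. Consider a transformation $\Psi'=\Psi G$, where $G=I+G_1\lambda^{-1}+\cdots$ at infinity and $G(\lambda_\circ)$ is unitary. It gives
\[
U'=G^{-1}(UG-G_t),\qquad V'=G^{-1}(VG-G_z).
\]
Suppose that $U'$ and $(2\lambda+\omega)V'$ are polynomials in $\lambda$, anti-Hermitian for real $\lambda$. Then $G^{-1}\mathcal SG$ is the series belonging to $U'$, and $V'=\Omega G^{-1}\mathcal SG+O(\lambda^{-1})$. Hence $U',V'$ have the same form as $U,V$ and define a new solution
\begin{equation}\label{gauge}
Q'=Q-i[\sigma,G_1],\qquad \rho'=G(\lambda_\circ)^{-1}\rho\,G(\lambda_\circ).
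\end{equation}

First we construct the Darboux matrix. Fix finitely many distinct points $\lambda_k=\xi_k+i\eta_k$ in the upper half plane $\mathbb C_+$ and orders $n_k\ge1$. Put
\[
n=\sum_kn_k,\qquad \eta_{\min}=\min_k\eta_k,\qquad b_k=\frac{\lambda-\lambda_k}{\lambda-\lambda_k^*}.
\]
Near $\lambda_k$ we write $x=\lambda-\lambda_k$, and $[g]_-$ denotes the sum of the principal parts of $g$ at the points $\lambda_k$. Let $\mathcal H$ be the space of rational rows which vanish at infinity and have only poles of order at most $n_k$ at $\lambda_k$, with the norm of $L^2(\mathbb R,d\lambda/2\pi)$. The distance between two subspaces is the norm of the difference of their orthogonal projectors. If two bases differ by $\delta$ and one has its Gram matrix bounded below, their spans are at distance $O(\delta)$.

Call $W\subset\mathcal H$ a \emph{pole space} if $[gh]_-\in W$ for all $h\in W$ and all scalar $g$ holomorphic near the $\lambda_k$. It is the direct sum of its parts $W_k$ with a pole at $\lambda_k$ only. Arrange a basis of $W$ as the rows of a matrix $H(\lambda)$. Then $H=(\lambda-\Lambda)^{-1}Y$ with $\Lambda,Y$ independent of $\lambda$. Integrating $\Lambda HH^\dagger-HH^\dagger\Lambda^\dagger=HY^\dagger-YH^\dagger$ shows that the Gram matrix $\Gamma>0$ satisfies
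\begin{equation}\label{lyap}
\Lambda\Gamma-\Gamma\Lambda^\dagger=iYY^\dagger .
\end{equation}
We define
\[
D_W=I-iY^\dagger(\lambda-\Lambda^\dagger)^{-1}\Gamma^{-1}Y,\qquad K_W=Y^\dagger\Gamma^{-1}Y,\qquad E[W]=-2(K_W)_{0\bullet}.
\]
The matrix $D_W$ is defined in the same way for rows of any length.

\emph{Lemma 1:} (i) $D_W$ is unitary on $\mathbb R$, and $\det D_W=\prod_kb_k^{\dim W_k}$. A row $h\in\mathcal H$ lies in $W$ if and only if $hD_W$ is holomorphic in $\mathbb C_+$.

(ii) Let $G$ be bounded and holomorphic in $\mathbb C_+$ and unitary on $\mathbb R$, with $G(i\infty)=I$ and $\det G=\det D_W$. If $hG$ is holomorphic for all $h\in W$, then $G=D_W$.

(iii) $K_W$ and $D_W(\lambda_\circ)$ are Lipschitz functions of $W$.

(iv) If $F\subset W$ is a pole space and $W'=[WD_F]_-$, then $D_W=D_FD_{W'}$ and $K_W=K_F+K_{W'}$.

\emph{Proof:} Write $D=D_W$. The left side of \eqref{lyap} equals $\Gamma(\lambda-\Lambda^\dagger)-(\lambda-\Lambda)\Gamma$. This gives $HD=\Gamma(\lambda-\Lambda^\dagger)^{-1}\Gamma^{-1}Y$, which is holomorphic in $\mathbb C_+$. It follows that
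\[
D^{-1}=I+iY^\dagger\Gamma^{-1}H=D(\lambda^*)^\dagger .
\]
By $\det(I-AB)=\det(I-BA)$ and \eqref{lyap}, $\det D=\det(\lambda-\Gamma^{-1}\Lambda\Gamma)/\det(\lambda-\Lambda^\dagger)$. If $g=hD$ is holomorphic, then $h=[gD^{-1}]_-\in W$. This proves (i).

In (ii), $D^{-1}G$ is bounded, holomorphic, unitary on $\mathbb R$ and of determinant one. It extends by reflection to a bounded entire function, so it equals $I$. For (iii) take an orthonormal basis, so that $\Gamma=I$. Then $K_W=Y^\dagger Y$ and $D^{-1}-I=iY^\dagger H$ are linear in the projector onto $W$. Finally $\dim W'_k=\dim W_k-\dim F_k$ by (i), so (iv) follows from (ii). \hfill$\Box$

This gives the $n$-fold transformation, including the variables of the medium.

\emph{Theorem 1:} Let $(E,\rho)$ be a solution. Let $\psi_k$ be a row solution of \eqref{lax}, holomorphic near $\lambda_k$ and nonzero there. Let $W$ be spanned by the rows $[x^{-\alpha}\psi_k]_-$, $1\le\alpha\le n_k$. Then
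\[
E^{[n]}=E+E[W],\qquad \rho^{[n]}=D_W(\lambda_\circ)^{-1}\rho\,D_W(\lambda_\circ)
\]
is a solution without singularities. In terms of the columns $Y_0,\dots,Y_m$ of $Y$,
\[
E^{[n]}_\alpha=E_\alpha+\frac{2}{\det\Gamma}\det\begin{pmatrix}\Gamma&Y_\alpha\\Y_0^\dagger&0\end{pmatrix},\qquad 1\le\alpha\le m .
\]

\emph{Proof:} The spanning rows are independent, so $\Gamma>0$ everywhere. Complete $\psi_k$ to a fundamental matrix $\Psi$, holomorphic near $\lambda_k$, with first row $\psi_k$. By Lemma 1(i), the matrix $\mathrm{diag}(x^{-n_k},I)\Psi D_W$ is holomorphic and invertible at $\lambda_k$. It solves \eqref{lax} with the matrices $U',V'$ obtained from $G=D_W$, so these are regular at $\lambda_k$. They are anti-Hermitian on $\mathbb R$, hence also regular at $\lambda_k^*$. Now apply \eqref{gauge} with $G_1=-iK_W$. \hfill$\Box$

Next we construct seeds which carry radiation. The medium before the pulse is prescribed by
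\begin{equation}\label{bc}
\rho\to\rho_0=\mathrm{diag}(N_0,M_0)\quad\text{as }t\to-\infty,
\end{equation}
with constant $\rho_0$. After a unitary rotation $M_0$ is diagonal. Let $\mu_1<\dots<\mu_L$ be its distinct eigenvalues, and call the eigenspace of $\mu_j$ \emph{level} $j$. A row $c$ of length $m$ is divided into blocks $c_j$, and matrices of size $m+1$ into blocks numbered $0,\dots,L$. Put
\[
\theta_j=2\Omega+\frac{\mu_j-N_0}{2\lambda+\omega},\qquad \phi_j=-2\lambda t-\theta_jz,\qquad \phi=\mathrm{diag}(\phi_0,\phi_1I,\dots,\phi_LI),
\]
where $\phi_0=0$. The trivial seed $(0,\rho_0)$ has Lax matrices $U_0,V_0$ and a fundamental matrix $\Psi_0$ which is a scalar multiple of $e^{i\phi}$.

Let $P_\pm$ be the projections of $L^2(\mathbb R)$ onto the Hardy spaces $H^2_\pm$ of the two half planes. We need the classical factorization of a positive matrix function \cite{WM,Zh}, together with an estimate.

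\emph{Lemma 2:} Let $J(\lambda)$ be Hermitian, with $C^{-1}\le J\le C$ and $J-I\in L^1\cap L^2$. There is a unique $Z$ with $Z-I\in H^2_+$ and $ZJ-I\in H^2_-$. Both $Z$ and $X=Z^{-1}$ are bounded in $\mathbb C_+$, $XX^\dagger=J$ on $\mathbb R$, and
\begin{equation}\label{cauchy}
Z(\lambda)=I-\frac1{2\pi i}\int\frac{(Z(J-I))(\lambda')}{\lambda'-\lambda}\,d\lambda' .
\end{equation}
For every $\tilde Z\in I+L^2$, with $C'$ depending only on $C$,
\begin{equation}\label{est}
\|Z-\tilde Z\|_2\le C'\big(\|P_-(\tilde Z-I)\|_2+\|P_+(\tilde ZJ-I)\|_2\big).
\end{equation}

\emph{Proof:} The Toeplitz operator $h\mapsto P_+(hJ)$ on $H^2_+$ is at least $C^{-1}$, and $Z-I$ is its preimage of $-P_+(J-I)$. The difference $e=Z-\tilde Z$ has $P_-e=-P_-(\tilde Z-I)$ and $P_+(eJ)=-P_+(\tilde ZJ-I)$, so the same lower bound gives \eqref{est}. Formula \eqref{cauchy} says that $Z-I=-P_+(Z(J-I))$. The function $ZJZ^\dagger-I$ lies in $H^1_-+H^2_-$ and is Hermitian, hence zero. Thus $Z$ is bounded, and $X=(ZJ)^\dagger\in I+H^2_+$ is its inverse. \hfill$\Box$

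Given a Schwartz row $r(\lambda)$, we apply Lemma 2 to
\[
J=\begin{pmatrix}1+|R|^2&R\\R^\dagger&I\end{pmatrix},\qquad R_j=r_je^{i\phi_j}.
\]
The constant $C$ does not depend on $t,z$. We consider two cases.

(A) $r$ vanishes to infinite order at $\lambda_\circ$, and $z\in\mathbb R$. This includes $r=0$.

(B) $r$ is arbitrary, the medium is absorbing ($N_0\le\mu_1$), and $z\ge0$.

\emph{Theorem 2:} In both cases there is a solution with boundary value \eqref{bc} and field
\begin{equation}\label{rad}
E^{\rm rad}=\frac1\pi\int (Z(J-I))_{0\bullet}\,d\lambda,
\end{equation}
for which $\Psi_0X$ solves \eqref{lax} in $\mathbb C_+$. Let $c_k(\lambda)$ be rows of length $m$, holomorphic and nonzero at $\lambda_k$. Applying Theorem 1 with $\psi_k=(1,c_k)\Psi_0X$ gives a solution which again satisfies \eqref{bc}. In case (B), every Schwartz pulse without spectral singularities is the input $E(t,0)$ of one of these solutions.

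\emph{Proof:} In case (A), $J-I$ is a Schwartz function of $\lambda$, smooth in $t,z$. The Toeplitz operator depends smoothly on $t$, $z$ and translations of $\lambda$. So $Z-I$ is smooth in $t,z$ with values in every Sobolev space, and $Z(J-I)$ is Schwartz. By \eqref{cauchy}, $X$ is smooth up to $\mathbb R$ and has a full expansion at infinity. Transform the trivial seed by $G=X$. On $\mathbb R$,
\[
X(U'+U'^\dagger)X^\dagger=[U_0,J]-J_t=0,
\]
and likewise for $V'$. By reflection and Liouville's theorem, $U'$ and $(2\lambda+\omega)V'$ are polynomials. Also $X(\lambda_\circ)$ is unitary, since $J(\lambda_\circ)=I$. So \eqref{gauge} gives a solution with field \eqref{rad}.

For $t\to-\infty$ choose $\tilde Z=\left(\begin{smallmatrix}1&-R\\0&I\end{smallmatrix}\right)$. Then \eqref{est} gives
\begin{equation}\label{left}
\|Z-\tilde Z\|_2\le C\|P_-R\|_2\to0,\qquad \tilde Z(J-I)=\begin{pmatrix}0&R\\R^\dagger&0\end{pmatrix}.
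\end{equation}
By \eqref{cauchy} and the Riemann-Lebesgue lemma, $X\to I$ locally uniformly in $\mathbb C_+$ in both cases. In case (A) also $X(\lambda_\circ)\to I$, which is \eqref{bc}.

In case (B), replace $r$ by $r\chi_\zeta$, where $\chi_\zeta=\exp\big(-(i\zeta/(2\lambda+\omega))^{1/2}\big)$ and $\zeta>0$. This is of type (A). As $\zeta\to0$, the corresponding $Z$ converge in $L^2$ uniformly in $t,z$, by \eqref{est}. Their $t$-derivatives are bounded in $L^2$, because $\partial_t^\alpha J=O(|\lambda|^\alpha|r|)$ for $\alpha\geq1$. So the fields and the values of $X$ in $\mathbb C_+$ converge with all $t$-derivatives.

To keep \eqref{bc} in the limit, note that $R_j$ is the product of $R_j^0=r_je^{-2i\lambda t-2i\Omega z}$ and $\chi_\zeta e^{-i(\mu_j-N_0)z/(2\lambda+\omega)}$. The last function is holomorphic and bounded by one in $\mathbb C_+$. Hence $\|P_-R\|_2\le\|P_-R^0\|_2$, and the same holds after multiplication by $\lambda+i$. These bounds decay faster than any power as $t\to-\infty$. Since $\int R=\int(\lambda+i)^{-1}P_-((\lambda+i)R)$, formulas \eqref{rad} and \eqref{left} give $E^{\rm rad}=O(t^{-2})$ as $t\to-\infty$, uniformly in $\zeta$ and locally uniformly in $z$. By Gronwall's inequality, the solutions of $\rho_t=[U(\lambda_\circ),\rho]$ with \eqref{bc} converge too, and the limit satisfies \eqref{bc}. The equations in $z$ pass to the limit in integrated form.

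As $t\to-\infty$ we have $(1,c_k)e^{i\phi}X\to(1,0)$ near $\lambda_k$. So $D_W\to\mathrm{diag}(\prod b_k^{n_k},I)$, and the Darboux transformation preserves \eqref{bc}.

Finally, given a Schwartz pulse, let $\Psi^\pm\sim e^{i\lambda\sigma t}$ as $t\to\pm\infty$ be its Jost matrices. We use the following standard facts about their rows \cite{BC,APT}. On $\mathbb R$,
\[
\Psi^+_0=s_0\Psi^-_0+s\Psi^-_\bullet,\qquad |s_0|^2+|s|^2=1,
\]
where $s$ is Schwartz and $s_0$ has bounded derivatives. The matrix $e^{-i\lambda\sigma t}\binom{\Psi_0^+}{\Psi^-_\bullet}$ is bounded and holomorphic in $\mathbb C_+$, has determinant $s_0$, and has an expansion $I+O(\lambda^{-1})$. Absence of spectral singularities means that $s_0\ne0$ on $\mathbb R$. Then $s_0=\tilde s_0\prod b_k^{n_k}$ with finitely many factors and $\tilde s_0^{\pm1}$ bounded. Put
\[
r=s/\tilde s_0,\qquad G=e^{-i\lambda\sigma t}\binom{\Psi_0^+/\tilde s_0}{\Psi^-_\bullet}.
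\]
Then $GG^\dagger=J$ at $z=0$. Since $\Psi^-_\bullet$ has rank $m$, there is a row $c_k(\lambda)$ with $\Psi^+_0/\tilde s_0+c_k\Psi^-_\bullet=O(x^{n_k})$ at one value of $t$, and hence at all. It is nonzero at $\lambda_k$ because $\Psi_0^+\neq0$. Also $\det X=1$, because $\det J=1$. Lemma 1(ii) now gives $X^{-1}G=D_W$, and comparing the terms of order $\lambda^{-1}$ shows that the pulse is $E(t,0)$. \hfill$\Box$

We call $(r,\lambda_k,n_k,c_k)$ the data of the solution, and turn to the limit $z\to+\infty$. The radiation is treated first. Let $u\in[-\infty,\infty]$. For real $\lambda$, the derivative $\theta_j'(\lambda)$ decreases with $j$. So the levels with $2u+\theta_j'(\lambda)>0$ are $j=1,\dots,q$ for some $q=q(\lambda)\ge0$. Put $\varrho_j=1+|r_1|^2+\dots+|r_j|^2$ and
\[
J^u_0=\varrho_q,\qquad J^u_j=I-\frac{r_j^\dagger r_j}{\varrho_j}\ \ (1\le j\le q),\qquad J^u_j=I\ \ (j>q).
\]
Let $\Delta^u_a$ be the factor $X$ which Lemma 2 assigns to $J^u_a$. For a block of size one it is
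\[
\Delta_a^u(\lambda)=\exp\Big(\frac1{2\pi i}\int\frac{\ln J^u_a(\lambda')}{\lambda'-\lambda}\,d\lambda'\Big).
\]

\emph{Lemma 3:} Along any sequence with $z\to+\infty$ and $t/z\to u$, we have $E^{\rm rad}\to0$, and $X\to\Delta^u=\mathrm{diag}(\Delta_0^u,\dots,\Delta^u_L)$ locally uniformly in $\mathbb C_+$.

\emph{Proof:} For blocks $a\ne a'$ put $\varphi=\phi_{a'}-\phi_a$. Let $\tau=|t|$ if $u=\pm\infty$ and one of $a,a'$ is $0$, and let $\tau=z$ otherwise. Then $\partial_\lambda\varphi/\tau$ tends to a nonzero rational function $\Phi_{aa'}$. It is positive where $a$ precedes $a'$ in the order
\begin{equation}\label{order}
1,\dots,q,\ 0,\ q+1,\dots,L .
\end{equation}
If $g$ is smooth with compact support in $\{\Phi_{aa'}>0\}\setminus\{\lambda_\circ\}$, one integration by parts gives
\[
\int ge^{i\varphi+i\lambda y}\,d\lambda=O\big((\tau+y)^{-1}\big),\qquad y\ge0 .
\]
By Plancherel's theorem and density, $\|P_-(ge^{i\varphi})\|_2\to0$ for every fixed $g\in L^2$ supported where $a$ precedes $a'$. The same holds for $P_+$ if $g$ is supported where $a'$ precedes $a$. Similarly $\int ge^{i\varphi}\to0$ for every $g\in L^1$.

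At each $\lambda$, factor $J=B\mathcal DB^\dagger$, with $\mathcal D$ block diagonal and $B$ block unipotent and upper triangular in the order \eqref{order}. We eliminate blocks from the end. The levels $j>q$ have pivot $I$, and then block $0$ has pivot $\varrho_q$. What remains is
\[
I-R_{\le q}^\dagger R_{\le q}/\varrho_q=(I+R_{\le q}^\dagger R_{\le q})^{-1},\qquad R_{\le q}=(R_1,\dots,R_q).
\]
Its last pivot is $J_q^u$, and its Schur complement is the same matrix with $q-1$ in place of $q$. Hence $\mathcal D=\mathrm{diag}(J^u_a)=\Delta^u\Delta^{u\dagger}$. Moreover $e^{i\phi}Be^{-i\phi}$ is independent of $t,z$, and $B^{\pm1}-I=O(|r|)$.

Take $\tilde Z=(\Delta^u)^{-1}B^{-1}$, so that $\tilde ZJ=\Delta^{u\dagger}B^\dagger$. The diagonal blocks of $\tilde Z-I$ lie in $H^2_+$, and those of $\tilde ZJ-I$ lie in $H^2_-$. Their $(a,a')$ blocks have the form $ge^{i\varphi}$ with fixed $g\in L^2$. For $\tilde Z$ the support lies where $a$ precedes $a'$, and for $\tilde ZJ$ where $a'$ precedes $a$. So \eqref{est} gives $\|Z-\tilde Z\|_2\to0$. The off-diagonal blocks of $\tilde Z$ tend weakly to zero. Hence $Z-(\Delta^u)^{-1}\to0$ weakly in $H^2_+$, and therefore locally uniformly in $\mathbb C_+$. In \eqref{rad} we may replace $Z$ by $\tilde Z$. The integrand in level $j$ is then $ge^{i\phi_j}$ with fixed $g\in L^1$, so $E^{\rm rad}\to0$. \hfill$\Box$

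Now we describe the outgoing waves. We have $|e^{i\phi_j(\lambda_k)}|=e^{2\eta_k(t-v_{kj}z)}$, where
\[
v_{kj}=-2\beta\xi_k+4\epsilon(3\xi_k^2-\eta_k^2)+\frac{\mu_j-N_0}{|2\lambda_k+\omega|^2}.
\]
We call these numbers velocities. They increase strictly with $j$. Let $\kappa_{kj}$ be the order of vanishing at $\lambda_k$ of the block $c_{kj}$ of $c_k$, and define
\begin{equation}\label{rule}
\bar\kappa_{k0}=n_k,\qquad \bar\kappa_{kj}=\min(\bar\kappa_{k,j-1},\kappa_{kj}),\qquad n_{kj}=\bar\kappa_{k,j-1}-\bar\kappa_{kj}.
\end{equation}
Since $c_k(\lambda_k)\ne0$, we have $\bar\kappa_{kL}=0$ and $\sum_jn_{kj}=n_k$.

For a velocity $v$ put $c^v_{kj}=c_{kj}\Delta_j^v/\Delta_0^v$. Let $F_j^v$ be the pole space in level $j$ spanned by
\[
[x^{-\alpha}c_{kj}^v]_-,\qquad 1\le\alpha\le\bar\kappa_{k,j-1},\quad v_{kj}<v .
\]
Let $A_j^v$ be its Darboux matrix. It has determinant $\prod_{k:\,v_{kj}<v}b_k^{n_{kj}}$, and it equals this product if the level is one-dimensional. For each pair with $v_{kj}=v$ and $n_{kj}>0$, put
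\begin{equation}\label{shift}
\hat c_{kj}=\frac{c_{kj}^vA_j^v}{d^v},\qquad d^v=\prod_{(k',j'):\ v_{k'j'}>v}b_{k'}^{\,n_{k'j'}} .
\end{equation}
Here $A_j^v(\lambda_k)$ is invertible, and $d^v$ vanishes at $\lambda_k$ to the order $\bar\kappa_{kj}=\kappa_{kj}$. So $\hat c_{kj}$ is holomorphic and nonzero at $\lambda_k$. We extend it by zero to the other levels. Let $(E^v,\rho^v)$ be the solution with $r=0$ and data $(\lambda_k,n_{kj},\hat c_{kj})$, taken over these pairs. If there is only one pair, it is a positon of order $n_{kj}$ polarized in level $j$. If there is none, it is $(0,\rho_0)$.

\emph{Theorem 3:} Every solution of Theorem 2 satisfies
\[
\sup_{t\in\mathbb R}\Big|E(t,z)-\sum_vE^v(t,z)\Big|\to0\qquad\text{as }z\to+\infty,
\]
where the sum is over the distinct values of $v_{kj}$. If $r=0$, then this difference and $\rho-\rho_0-\sum_v(\rho^v-\rho_0)$ are $O(e^{-\delta z})$ for some $\delta>0$, uniformly in $t$.

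\emph{Proof:} Call a pole space split if it is a direct sum of pole spaces, each confined to one block. Its Darboux matrix is block diagonal, so it has zero field and commutes with $\rho_0$. The pole space of $E^v$ has the bases
\[
[x^{-\alpha}(1,e^{i\phi_j}\hat c_{kj})]_-\qquad\text{and}\qquad[x^{-\alpha}(e^{-i\phi_j},\hat c_{kj})]_-,\qquad 1\le\alpha\le n_{kj}.
\]
Use the first for $t\le vz$ and the second for $t\ge vz$. Dropping the exponential entries leaves a fixed split space. So Lemma 1(iii) gives
\begin{equation}\label{decay}
|E^v|+|\rho^v-\rho_0|\le C(1+|t|+|z|)^ne^{-2\eta_{\min}|t-vz|}.
\end{equation}

Suppose first that $r=0$, so that $c^v_{kj}=c_{kj}$. Given $(t,z)$ with $z\geq1$, let $v$ be a velocity nearest to $t/z$. For any other velocity $v'$, the number $t-v'z$ has the sign of $v-v'$ and has size at least $\delta_0(|t|+z)$, with fixed $\delta_0>0$. By \eqref{decay}, it suffices to compare $(E,\rho)$ with $(E^v,\rho^v)$.

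Fix $k$, let $q$ be the number of levels with $v_{kj}<v$, and put $\psi=(1,c_k)e^{i\phi}$. Define
\[
h_\alpha=\begin{cases}[x^{-\alpha}e^{-i\phi_j}\psi]_-,&\bar\kappa_{kj}<\alpha\le\bar\kappa_{k,j-1},\ \ j\le q,\\[2pt] [x^{-\alpha}\psi]_-,&1\le\alpha\le\bar\kappa_{kq}.\end{cases}
\]
The first entry of $h_\alpha$ has a pole of exact order $\alpha$, so these rows form a basis of $W_k$.

In the first line, the blocks $1\le j'<j$ vanish identically, because $\alpha\le\kappa_{kj'}$. Block $0$ contains the factor $e^{-i\phi_j}$, and the blocks $j'>j$ contain $e^{i(\phi_{j'}-\phi_j)}$. The Taylor coefficients of these factors at $\lambda_k$, up to order $n$, are $O(e^{-\delta z})$. In the second line, the blocks $1,\dots,q$ vanish identically, and those with $v_{kj}>v$ are $O(e^{-\delta z})$. Thus $h_\alpha=h^0_\alpha+O(e^{-\delta z})$, where respectively
\[
h^0_\alpha=[x^{-\alpha}(0,c_{kj})]_-,\qquad h^0_\alpha=[x^{-\alpha}(1,e^{i\phi_{q+1}}c_{k,q+1})]_- .
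\]
The last entry is omitted unless $v_{k,q+1}=v$. The Gram matrix of the $h_\alpha^0$ is bounded below, however large $e^{i\phi_{q+1}}$ may be. Indeed, block $0$ of a linear combination determines its coefficients with $\alpha\le\bar\kappa_{kq}$, and each block $j\le q$ determines those with $\bar\kappa_{kj}<\alpha\le\bar\kappa_{k,j-1}$. Hence $W$ is within $O(e^{-\delta z})$ of the pole space $W^v$ spanned by the $h_\alpha^0$ for all $k$.

The space $W^v$ contains the constant split space $F$ spanned by the $F_j^v$ and by the rows $(x^{-\alpha},0)$ with $\alpha\le\sum_{j:\,v_{kj}>v}n_{kj}$. Its Darboux matrix is $D_F=\mathrm{diag}(d^v,A_1^v,\dots,A_L^v)$. The remaining generators belong to the pairs with $v_{kj}=v$, and $D_F$ maps them to
\[
[x^{-\alpha}d^v(1,e^{i\phi_j}\hat c_{kj})]_-,\qquad \bar\kappa_{kj}<\alpha\le\bar\kappa_{k,j-1}.
\]
Since $d^v$ vanishes to order $\bar\kappa_{kj}$, these rows span the pole space of $E^v$. By Lemma 1(iv), $W^v$ gives exactly $(E^v,\rho^v)$. Lemma 1(iii) finishes the case $r=0$.

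For general $r$, it suffices to prove that the difference tends to zero along every sequence with $z\to+\infty$ and $t/z\to u\in[-\infty,\infty]$. We have $E=E^{\rm rad}+E[W]$ and $W=[W^0X]_-$, where $W^0$ is the pole space for $r=0$ with the same $c_k$. By Lemma 3, $E^{\rm rad}\to0$, and the operator $h\mapsto[hX]_-$ on $\mathcal H$ converges to the invertible operator $h\mapsto[h\Delta^u]_-$. So the distance between $W$ and $[W^0\Delta^u]_-$ tends to zero.

As $\Delta^u$ commutes with $e^{i\phi}$, the latter space belongs to the solution with $r=0$ and blocks $c_{kj}\Delta_j^u/\Delta_0^u$. These have the same orders $\kappa_{kj}$. Apply the first part of the proof to this solution. Its term with $v=u$, if there is one, is $E^u$. Its other terms, and the $E^v$ with $v\ne u$, tend to zero along the sequence by \eqref{decay}. \hfill$\Box$

In the next part, each $E^v$ is resolved into solitons. Fix $v$. A given $k$ occurs in at most one pair $(k,j)$ of $E^v$, so we write $\nu_k=n_{kj}$ and $\hat c_k=\hat c_{kj}$. Put
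\[
\gamma_k=-i\big(2v+\theta_j'(\lambda_k)\big)=4\eta_k\Big(\beta-4\epsilon(3\xi_k+i\eta_k)+\frac{2(\mu_j-N_0)(2\lambda_k^*+\omega)}{|2\lambda_k+\omega|^4}\Big).
\]
This vanishes exactly when $\mu_j-N_0=-\epsilon|2\lambda_k+\omega|^4$ and $\beta=16\epsilon\xi_k+2\epsilon\omega$. So each level has at most one exceptional point in $\mathbb C_+$, and it has none if $\epsilon(\mu_j-N_0)\ge0$.

Let $w_{kl}=(2l-1-\nu_k)/(2\eta_k)$ for $1\le l\le\nu_k$. For each value $w$ of these numbers, let $d_w=\prod_{(k,l):\,w_{kl}>w}b_k$. Let $A_w$ be the Darboux matrix of the span of the $[x^{-l}\hat c_k]_-$ with $w_{kl}<w$. For $w_{kl}=w$ put
\[
f_{kl}=(-1)^{l-1}\frac{(l-1)!}{(\nu_k-l)!}(\gamma_kz)^{\nu_k+1-2l}\,e^{i\phi_j(\lambda_k)}\lim_{\lambda\to\lambda_k}\frac{x^{\nu_k+1-2l}\,\hat c_kA_w}{d_w}.
\]
The limit is finite and nonzero, because $d_w$ vanishes to order $\nu_k-l$ and, by Lemma 1(i), $\hat c_kA_w$ vanishes to exact order $l-1$. Let $S_w$ be the field of the span of the rows $(1,f_{kl})/(\lambda-\lambda_k)$ with $w_{kl}=w$. It is one soliton, or a bound state of solitons with distinct eigenvalues, located at $t=vz+w\ln z+O(1)$.

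\emph{Theorem 4:} Suppose that $\gamma_k\ne0$ whenever $\nu_k\ge2$. Then, as $z\to+\infty$,
\[
\sup_{t\in\mathbb R}\Big|E^v-\sum_wS_w\Big|=O(z^{-\delta}+z^{-1}\ln z),
\]
where $\delta$ is $\eta_{\min}$ times the least distance between distinct values of $w$, and the minimum in $\eta_{\min}$ is over the eigenvalues of $E^v$.

\emph{Proof:} If there is only one value of $w$, then all $\nu_k=1$ and $S_0=E^v$. In general, the argument for \eqref{decay} gives
\[
|S_w|\le Ce^{-2\eta_{\min}|t-vz-w\ln z|}.
\]
So all terms are $O(1/z)$ unless $|t-vz|\le C\ln z$, which we now assume. Let $w$ be a value nearest to $(t-vz)/\ln z$. The other $S_{w'}$ are then $O(z^{-\delta})$.

Fix $k$, and write $\nu=\nu_k$, $\gamma=\gamma_k$. The rows $e_\alpha=(x^{-\alpha},0)$ and $e'_\alpha=(0,[x^{-\alpha}\hat c_k]_-)$, $1\le\alpha\le\nu$, are constant and independent. The $k$-th part of the pole space of $E^v$ has the basis
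\[
e_\alpha+e^{i\phi_j(\lambda_k)}\sum_{\alpha'\le\alpha}g_{\alpha-\alpha'}e'_{\alpha'},\qquad \sum_\alpha g_\alpha x^\alpha=e^{\gamma zx-2i(t-vz)x+zO(x^2)} .
\]
Here $g_\alpha=z^\alpha\big(\gamma^\alpha/\alpha!+O(z^{-1}\ln z)\big)$, and $g_\alpha=0$ for $\alpha<0$.

The coefficients of the exterior product of this basis are, up to sign, minors of $(g_{\alpha-\alpha'})$ times powers of $e^{i\phi_j(\lambda_k)}$. A minor of size $l$ with row set $\mathcal I$ and column set $\mathcal I'$ is $O(z^{\sum\mathcal I-\sum\mathcal I'})$. The exponent is at most $l(\nu-l)$, with equality only for the last $l$ rows and the first $l$ columns. The leading coefficient of that minor is $\gamma^{l(\nu-l)}$ times
\[
\det\Big(\frac1{(\nu-l+\alpha-\alpha')!}\Big)_{\alpha,\alpha'=0}^{l-1}=\prod_{\alpha=0}^{l-1}\frac{\alpha!}{(\nu-l+\alpha)!}.
\]
To see this, multiply row $\alpha$ by $(\nu-l+\alpha)!$, which gives a Vandermonde determinant. The exterior product is therefore $\sum_{l=0}^\nu\vartheta_l\big(\Xi_l+O(z^{-1}\ln z)\big)$, where
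\begin{eqnarray*}
\Xi_l&=&e_1\wedge\dots\wedge e_{\nu-l}\wedge e_1'\wedge\dots\wedge e'_l,\\
\vartheta_0&=&1,\qquad \frac{\vartheta_l}{\vartheta_{l-1}}=\frac{(l-1)!}{(\nu-l)!}(\gamma z)^{\nu+1-2l}e^{i\phi_j(\lambda_k)} .
\end{eqnarray*}
The modulus of this ratio is a positive constant times $e^{2\eta_k(t-vz-w_{kl}\ln z)}$. It is at least $C^{-1}z^\delta$ if $w_{kl}<w$, and at most $Cz^{-\delta}$ if $w_{kl}>w$.

If no $w_{kl}$ equals $w$, then the single term $\Xi_l$ dominates, where $l$ counts the $w_{kl'}<w$. If $w_{kl}=w$, the dominant part is $\vartheta_{l-1}\Xi_{l-1}+\vartheta_l\Xi_l$. This represents the span of $e_1,\dots,e_{\nu-l}$, $e_1',\dots,e'_{l-1}$ and
\begin{equation}\label{active}
e_{\nu-l+1}+(-1)^{l-1}\frac{\vartheta_l}{\vartheta_{l-1}}\,e'_l .
\end{equation}
The relative error is $O(z^{-\delta}+z^{-1}\ln z)$ in both cases. The Pl\"ucker embedding is bi-Lipschitz, so the subspaces are equally close.

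Taken over all $k$, the constant generators span a pole space with Darboux matrix $\mathrm{diag}(d_w,A_w)$ and zero field. This matrix maps \eqref{active} to a row whose principal part is a nonzero multiple of $(1,f_{kl})/x$. Lemma 1(iii) and (iv) complete the proof. \hfill$\Box$

Suppose in particular that $E^v$ is a single positon, and drop the index $k$ from $\nu,\eta,\gamma,b,\hat c$. Define
\[
\hat c^{(1)}=\hat c,\qquad \hat c^{(l+1)}=\hat c^{(l)}P_l+b^{-1}\hat c^{(l)}(I-P_l),
\]
where $P_l$ is the orthogonal projector onto the row $\hat c^{(l)}(\lambda_k)$. By Lemma 1(ii), the matrix $A_w$ of the $l$-th soliton is the ordered product of the $I+(b-1)P_{l'}$ with $l'<l$. Thus $\hat cA_w=b^{l-1}\hat c^{(l)}$, and Theorem 4 becomes
\begin{eqnarray*}
E^v&=&-\sum_{l=1}^\nu\frac{4\eta f_l}{1+|f_l|^2}+O\Big(\frac{\ln z}{z}\Big),\\
f_l&=&(-1)^{l-1}\frac{(l-1)!}{(\nu-l)!}(2i\eta\gamma z)^{\nu+1-2l}e^{i\phi_j(\lambda_k)}\hat c^{(l)}(\lambda_k).
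\end{eqnarray*}
The $l$-th term has modulus $2\eta\,\mathrm{sech}\,2\eta(t-t_l)$ and energy $4\eta$, where
\[
t_l=vz+\frac1{2\eta}\ln\frac{(\nu-l)!\,|2\eta\gamma z|^{2l-1-\nu}}{(l-1)!\,|\hat c^{(l)}(\lambda_k)|}.
\]

In case (A), the limit $z\to-\infty$ follows from the symmetry
\[
(z,\beta,\epsilon,\rho)\mapsto(-z,-\beta,-\epsilon,-\rho),
\]
which reverses the order of the levels in \eqref{rule}. Let $n^\pm_j$ be the order with which a given eigenvalue $\lambda_k$ appears in level $j$ as $z\to\pm\infty$. All processes of fission and fusion can now be listed.

\emph{Corollary:} Two lists $(n_j^-)$ and $(n_j^+)$ of nonnegative integers occur for some solution if and only if both have sum $n_k$, and $j\le j'$ whenever $n_j^+>0$ and $n^-_{j'}>0$.

\emph{Proof:} Some level $j_0$ has $\kappa_{kj_0}=0$. By \eqref{rule}, $n_j^+=0$ for $j>j_0$ and $n_j^-=0$ for $j<j_0$. Conversely, given two such lists, choose $j_0$ with this property and take
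\[
\kappa_{kj}=n_k-\sum_{j'\le j}n_{j'}^+\ \ (j\le j_0),\qquad \kappa_{kj}=n_k-\sum_{j'\ge j}n^-_{j'}\ \ (j\ge j_0).
\]
Then \eqref{rule} and its reverse return the two lists. \hfill$\Box$

For the TH-MB equations with $\mu_1<\mu_2$, take one eigenvalue of order $n$ and $c=(x^\kappa,1)$ with $0\le\kappa\le n$. The incoming wave is a positon of order $n$ in $E_2$. The outgoing waves are a positon of order $n-\kappa$ in $E_1$ and one of order $\kappa$ in $E_2$, with different velocities. The generic value $\kappa=0$ gives complete switching, as for a simple soliton \cite{BGK}. Partial switching needs a multiple eigenvalue.

The simplest example is $n=2$, $\kappa=1$, $r=0$. Put
\[
f=e^{i\phi_2(\lambda_1)},\qquad \tilde f=2i\eta_1e^{i\phi_1(\lambda_1)},\qquad g=2\eta_1\big(2t+\theta_2'(\lambda_1)z\big).
\]
Applying Lemma 1(iv), with $F$ spanned by $(1,0,f)/x$, gives
\begin{eqnarray*}
E_1&=&-4\eta_1\tilde f\,\frac{1+(1-g^*)|f|^2}{(1+|f|^2)(1+|f|^2+|\tilde f|^2)+|gf|^2},\\
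E_2&=&-4\eta_1f\,\frac{2+g+(2-g^*)|f|^2+|\tilde f|^2}{(1+|f|^2)(1+|f|^2+|\tilde f|^2)+|gf|^2}.
\end{eqnarray*}
As $z\to-\infty$, the term $\tilde f$ is negligible near $t=v_{12}z$, and $E_2$ is a second order positon. As $z\to+\infty$, the solution consists of the two solitons $-4\eta_1\tilde f/(1+|\tilde f|^2)$ in $E_1$ and $-4\eta_1f/(1+|f|^2)$ in $E_2$. They separate linearly in $z$, although they have the same eigenvalue.

The seed of \cite{YLLC} is $\rho_0=I$, which has $L=1$ and so allows no fission. The cases $\beta=0$ and $\epsilon=0$ give all the results above for the multi-component complex modified Korteweg-de Vries-MB and nonlinear Schr\"odinger-MB equations.

Some questions remain open. We have not treated spectral singularities or uniqueness for the input problem, and Theorem 3 gives no rate when $r\ne0$. A positon at an exceptional point $\gamma_k=0$ is covered by Theorem 3 but not by Theorem 4.

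\end{document}
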